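\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hs}{\dot H^s}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title[Multi-bubble stability for the HLS inequality]{Sharp Stability for Critical Points of the Hardy--Littlewood--Sobolev Inequality near Several Bubbles of Either Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Tang recently proved a stability inequality for critical points of the Hardy--Littlewood--Sobolev (HLS) inequality at the energy of one bubble. We extend it, with the optimal rate for all $0<s<n/2$, to nonnegative functions of any bounded energy, and to functions of arbitrary sign up to an energy strictly above that of two bubbles.

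We also study sums of $\nu$ bubbles with mixed signs, whose interactions can cancel. Here the rate changes: the residual has to be raised to the power $\big(\frac{n-2s}{n-2s+1}\big)^{\lfloor\log_2(\nu+4)\rfloor-2}$. We construct examples with this loss in every dimension. We prove the matching estimate when $n=1$, when $\nu\le5$, and in general under a non-resonance condition of Bahri--Xu type, which cannot be omitted. For one negative bubble and any number of positive ones we find the optimal rate unconditionally. The corresponding results hold for the fractional Sobolev inequality. In particular, near five bubbles of mixed signs in $\R^3$, the linear estimate of Figalli and Glaudo is replaced by a sharp square root estimate.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $0<s<n/2$. Throughout the paper
$$\alpha=n-2s,\quad p=\frac{n+2s}{n-2s},\quad q=\frac{2n}{n+2s},\quad r=\frac{2n}{n-2s},\quad \kappa=1+\frac1\alpha,$$
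and $I=(-\Delta)^{-s}$, $F(t)=|t|^{p-1}t$. The sharp HLS inequality of Lieb \cite{Lieb} is
$$\mathcal S_{s,n}\int_{\R^n}f\,If\,dx\le\|f\|_q^2 .$$
Its normalized Euler--Lagrange equation is $F^{-1}(f)=If$, and the residual of this equation is
$$\Gamma(f)=\big\||f|^{-\frac{4s}{n+2s}}f-(-\Delta)^{-s}f\big\|_r .$$
By Chen, Li and Ou \cite{CLO} and Li \cite{Li}, the positive solutions in $L^q$ are the functions $U[z,\mu]^p$, where
$$U[z,\mu](x)=c_{n,s}\Big(\frac{\mu}{\mu^2+|x-z|^2}\Big)^{\alpha/2},\qquad z\in\R^n,\ \mu>0 .$$
We call $U[z,\mu]$ a bubble. These solutions have energy $\int|f|^q=\cE:=\mathcal S_{s,n}^{n/2s}$. For a family $U_i=U[z_i,\mu_i]$, $1\le i\le\nu$, we measure the interactions as in Bahri \cite{Ba}:
$$\ell_{ij}^2=\mu_i^2+\mu_j^2+|z_i-z_j|^2,\qquad \eps_{ij}=\Big(\frac{\mu_i\mu_j}{\ell_{ij}^2}\Big)^{\alpha/2},\qquad Q=\max_{i\ne j}\eps_{ij}.$$
The family is \emph{$\delta$-interacting} if $Q\le\delta$.

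\subsection{Stability for critical points of the Sobolev inequality}
For $g\in\Hs(\R^n)$ let $\Gamma_S(g)=\|(-\Delta)^sg-F(g)\|_{\dot H^{-s}}$. By Struwe \cite{Str} and G\'erard \cite{Ge}, a bounded nonnegative sequence with $\Gamma_S\to0$ splits into weakly interacting bubbles. For $s=1$, the sharp rate was found by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, and by Figalli and Glaudo \cite{FG} and Deng, Sun and Wei \cite{DSW} for several. After the work of Aryan \cite{Ar} and De Nitti and K\"onig \cite{NK} on fractional orders, Chen, Kim and Wei \cite{CKW} treated all $s$. Put
$$\zeta(t)=\begin{cases}t,&n<6s,\\ t(1+|\log t|)^{2/3},&n=6s,\\ t^{p/2},&n>6s,\end{cases}$$
and let $\zeta_S$ be the same function with $1/2$ in place of $2/3$. Both are increasing.

\medskip
\textbf{Theorem A} \cite{CKW}\textbf{.} \textit{If $g$ is within $\delta$ in $\Hs$ of the sum of a $\delta$-interacting family of $\nu\ge2$ bubbles, and $\delta$ is small, then $\|g-\sum_iU_i\|_{\Hs}\le C\zeta_S(\Gamma_S(g))$ for some bubbles $U_1,\dots,U_\nu$. This rate is sharp.}
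\medskip

In Theorem A all bubbles are positive. The same is true of the recent results on domains \cite{JXZ} and on hyperbolic space \cite{WYY}. Positivity prevents the interactions from cancelling, so that $Q$ is bounded by the residual.

\subsection{Stability for critical points of the HLS inequality and main results}
For the HLS inequality, neither the distance nor the residual is a Hilbert norm. Chen, Lu and Tang settled the case of one bubble, with no assumption on the sign of $f$.

\medskip
\textbf{Theorem B} \cite{CLT}\textbf{.} \textit{If $\frac12\cE\le\int|f|^q\le\frac32\cE$, then $\inf_{\pm,z,\mu}\|f\mp U[z,\mu]^p\|_q\le C\,\Gamma(f)$.}
\medskip

We consider any number of bubbles, with signs $\beta=(\beta_1,\dots,\beta_\nu)\in\{\pm1\}^\nu$. Let $\nu_+$ and $\nu_-$ be the numbers of positive and negative signs. Given at least two distinct points $x_l\in\R^n$ and charges $a_l\ne0$, put
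\begin{equation}\label{H}
H_l(x)=\sum_{j\ne l}a_j|x-x_j|^{-\alpha}.
\end{equation}
The configuration is \emph{balanced} if $H_l(x_l)=0$ and $\nabla H_l(x_l)=0$ for all $l$. We call $\beta$ \emph{non-resonant} if no balanced configuration has at most $\nu_+$ positive and at most $\nu_-$ negative charges. Finally, let
$$m_\nu=\lfloor\log_2(\nu+4)\rfloor-2 .$$
This number is $0$ for $\nu\le3$ and increases by one at $\nu=4,12,28,60,\dots$

\begin{theorem}\label{main}
Let $0<s<n/2$ and $\nu\ge2$. Assume one of the following:
\begin{itemize}
\item[(i)] $m=0$ and $\nu_+\nu_-\le3$ (for instance, all signs are equal);
\item[(ii)] $m=1$, and either $\min\{\nu_+,\nu_-\}=1$ or $\nu\le5$;
\item[(iii)] $m=m_\nu$ and $\beta$ is non-resonant (which is automatic if $n=1$).
\end{itemize}
Let $\theta=\kappa^{-m}=\big(\frac{n-2s}{n-2s+1}\big)^m$. There are $\delta,C>0$, depending only on $n,s,\nu$, with the following property. If $\|f-\sum_i\beta_i\widetilde U_i^p\|_q\le\delta$ for a $\delta$-interacting family $\{\widetilde U_i\}$, then there is a family $\{U_i\}$ such that
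\begin{equation}\label{est}
\Big\|f-\sum_{i=1}^\nu\beta_iU_i^p\Big\|_q\le C\zeta\big(\Gamma(f)^\theta\big)\qquad\text{and}\qquad Q\le C\,\Gamma(f)^\theta .
\end{equation}
\end{theorem}

The next theorem shows that these rates are optimal. It does not assume non-resonance.

\begin{theorem}\label{sharp}
Let $0<s<n/2$, and consider one of the following cases:
\begin{itemize}
\item[(a)] $m=0$, $\nu\ge2$ and $\beta$ is arbitrary;
\item[(b)] $m=1$ and $\beta$ is arbitrary with $\nu_+\nu_-\ge4$;
\item[(c)] $m=m_\nu$, $\nu\ge4$ and $\beta$ is suitably chosen.
\end{itemize}
There are functions $f_t$, $t\to0^+$, which satisfy the closeness assumption of Theorem \ref{main} with $\delta\to0$ and have $\Gamma(f_t)\lesssim t^{\kappa^m}$, with the following property. Whenever $h_t$ is a sum of $\nu$ terms $\pm U[z,\mu]^p$ and $\|f_t-h_t\|_q\to0$, the bubbles of $h_t$ have $Q\simeq t$, and
\begin{equation}\label{low}
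\|f_t-h_t\|_q\gtrsim\zeta(t).
\end{equation}
There are two exceptions when $n\le6s$: case (b) with $\max\{\nu_+,\nu_-\}\le3$, and case (c) with $\nu=2^{m+2}-4$. There we assert \eqref{low} only with $t^{p/2}$ in place of $\zeta(t)$.
\end{theorem}

Theorem \ref{main} gives a global statement which contains Theorem B. Let $\mathcal M_k$ be the set of sums of at most $k$ terms $\pm U[z,\mu]^p$, including the empty sum. Let $\mathcal M_k^+$ be the subset with positive signs, and let $d$ be the distance in $L^q$.

\begin{theorem}\label{global}
Let $0<s<n/2$, $\Lambda>0$ and $k=\lfloor\Lambda/\cE\rfloor$. There are $\epsilon_0=\epsilon_0(n,s)>0$ and $C=C(n,s,\Lambda)$ such that, whenever $\int|f|^q\le\Lambda$, the following hold.
\begin{itemize}
\item[(i)] If $f\ge0$, then $d(f,\mathcal M_k^+)\le C\zeta(\Gamma(f))$.
\item[(ii)] If $\Lambda\le(2+\epsilon_0)\cE$, then $d(f,\mathcal M_k)\le C\zeta(\Gamma(f))$, whatever the sign of $f$.
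\end{itemize}
If $\Lambda<2\cE$, then $\zeta(\Gamma(f))$ can be replaced by $\Gamma(f)$.
\end{theorem}

The proof shows that sign-changing solutions have energy greater than $(2+\epsilon_0)\cE$. For $s=1$ this gap is due to Weth \cite{We}. On the dual side we extend Theorem A to mixed signs.

\begin{theorem}\label{sob}
Let $\beta$ and $\theta$ be as in Theorem \ref{main}. If $\|g-\sum_i\beta_i\widetilde U_i\|_{\Hs}\le\delta$ for a $\delta$-interacting family and $\delta$ is small, then for some family $\{U_i\}$,
$$\Big\|g-\sum_i\beta_iU_i\Big\|_{\Hs}\le C\zeta_S\big(\Gamma_S(g)^\theta\big),\qquad Q\le C\,\Gamma_S(g)^\theta .$$
For $n\ne6s$, Theorem \ref{sharp} also holds with $\Gamma_S$ and the $\Hs$ distance to signed sums of bubbles.
\end{theorem}

\begin{remark}
Let $n=3$ and $s=1$. Near any number of positive bubbles the stability is linear \cite{FG}. Near one negative bubble and four or more positive ones, the optimal exponent is $1/2$. For every $n$ and $s$, Theorem \ref{sharp}(c) shows that no H\"older exponent works for all numbers of signed bubbles.
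\end{remark}

\begin{remark}
When $n\ge2$, $\nu\ge6$ and both signs occur at least twice, our upper bound is conditional on non-resonance. The condition cannot be dropped: Lemma \ref{example} gives $n$, $s$ and nine signs for which \eqref{est} is false. For $\alpha=1$, non-resonance of every $\beta$ would follow from a conjecture of Bahri and Xu \cite{BX}. Chen, Ge, Jia and Lu \cite{CGJL} proved that conjecture for at most five points and for collinear points. We do not settle it.
\end{remark}

We now outline the proof. As in \cite{CLT}, we choose the bubbles by minimizing a weaker, Hilbertian distance. As in \cite{DSW,CKW}, we compare with the solution of a Lyapunov--Schmidt reduction. The residual then controls a force $\cF_i\in\R^{n+1}$ on each bubble. Two new steps follow. First, we expand $\cF_i$ with errors that are small relative to the interactions of the $i$th bubble itself, which may be far smaller than $Q$. Second, we count bubbles. In a cluster with interactions of size $P$ the dilation forces can cancel, but translation forces of size $P^\kappa$ then remain on at least two members. Each of these can be cancelled only by a new cluster near that member. Repeated cancellation therefore requires a binary tree of bubbles, which explains the logarithm in $m_\nu$.

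Section 2 contains the Struwe type decomposition and the reduction. Theorems \ref{main} and \ref{global} and the estimates of Theorem \ref{sob} are proved in Section 3. The examples are built in Section 4. The Appendix collects lemmas on bubbles and on point charges.

\section{Struwe type decomposition and finite-dimensional reduction}
The map $F:L^r\to L^q$ is Lipschitz on bounded sets, and $I:L^q\to\Hs\subset L^r$ is bounded. So, for $f$ in a bounded subset of $L^q$ and $w=If$,
\begin{equation}\label{dual}
\|f-F(w)\|_q+\|w-IF(w)\|_r\lesssim\Gamma(f).
\end{equation}
If $\psi$ is a sign-changing solution, we test its equation with $\psi^\pm$ as in \cite{CLT}. This gives $\|\psi^\pm\|_q^q<\int\psi^\pm I\psi^\pm\le\mathcal S_{s,n}^{-1}\|\psi^\pm\|_q^2$, and hence
\begin{equation}\label{double}
\int|\psi|^q>2\cE .
\end{equation}

\begin{lemma}\label{struwe}
Let $\int|f_k|^q\to\Lambda_0$ and $\Gamma(f_k)\to0$. Assume that $f_k\ge0$, or that all sign-changing solutions have energy greater than $\Lambda_0$. Then $\Lambda_0=\nu\cE$ for an integer $\nu\ge0$. Along a subsequence, $\|f_k-\sum_{i\le\nu}\beta_iU_{i,k}^p\|_q\to0$ for families with $Q\to0$. If $f_k\ge0$, all $\beta_i$ equal $1$.
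\end{lemma}
\begin{proof}
The sequence $w_k=If_k$ satisfies $\|w_k\|_{\Hs}^2\to\Lambda_0$. The profile decomposition \cite{Ge,PP} gives, along a subsequence, $w_k=\sum_{j\le J}T_k^j\Phi_j+\rho_k^J$. Here the $T_k^j$ are mutually divergent sequences of norm-preserving translations and dilations, $(T_k^j)^{-1}w_k\rightharpoonup\Phi_j$, $\sum_j\|\Phi_j\|_{\Hs}^2\le\Lambda_0$, and $\lim_J\limsup_k\|\rho_k^J\|_r=0$.

By \eqref{dual} and local compactness, $\Phi_j=IF(\Phi_j)$. Under either assumption $\Phi_j$ does not change sign, so it is zero or a signed bubble. Hence only finitely many profiles are nonzero, and $w_k-\sum_jT_k^j\Phi_j\to0$ in $L^r$. The conclusion follows from \eqref{dual} and Lemma \ref{bubbles}(c).
\end{proof}

Now fix signs $\beta$ and a family $\{U_i\}$ with $Q$ small. In this section $o(1)$ refers to $Q\to0$. Put
$$\sigma=\sum_i\beta_iU_i,\qquad E=F(\sigma)-\sum_i\beta_iU_i^p,\qquad \tau_i=\min\Big\{1,\sum_{j\ne i}U_j/U_i\Big\},$$
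$$\omega(y)=\frac{(2y,|y|^2-1)}{1+|y|^2}\in\Sp,\qquad\omega_i(x)=\omega\Big(\frac{x-z_i}{\mu_i}\Big).$$
The components of $U_i\omega_i$ span the tangent space $\cZ_i$ to the manifold of bubbles at $U_i$. Let $\Pi_i$ be the orthogonal projection onto $\cZ_i$ for $(\phi,\psi)_i=\int U_i^{p-1}\phi\psi$, and let
$$K_i\phi=pI(U_i^{p-1}\phi),\qquad L_i=1-K_i+\Pi_i,\qquad\|\phi\|_{X_i}=\|\phi/U_i\|_\infty .$$
Let $\chi_i$ be the indicator function of $\{U_i>U_j\text{ for all }j\ne i\}$, so that $\sum_i\chi_i=1$ a.e. Finally, let $\xi_{ij}\in\Sp$ be the direction of $(2z,\mu^2+|z|^2-1)$, where $z=(z_j-z_i)/\mu_i$ and $\mu=\mu_j/\mu_i$. Then
\begin{equation}\label{xi}
\xi_{ij}\to e_{n+1}\ \text{ if }\ell_{ij}/\mu_i\to\infty,\qquad \xi_{ij}-\omega_i(z_j)\to0\ \text{ if }\mu_j/\mu_i\to0 .
\end{equation}
The basic properties of these objects are in Lemma \ref{bubbles}.

We solve for one correction per bubble. This gives pointwise bounds directly.

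\begin{lemma}\label{LS}
For small $Q$ there are $u_i=\beta_iU_i+\phi_i$ and $Y_i\in\cZ_i$ such that $u=\sum_iu_i$ satisfies
\begin{equation}\label{system}
u_i=I(\chi_iF(u))+Y_i,\qquad\Pi_i(u-\sigma)=0,\qquad\|\phi_i\|_{X_i}=o(1).
\end{equation}
The solution is unique in a fixed small ball of $\prod_iX_i$. It depends continuously on the bubbles and is equivariant under M\"obius transformations.
\end{lemma}
\begin{proof}
Set $G_i(\phi)=\chi_iF(u)-\beta_iU_i^p-pU_i^{p-1}\phi_i$. The two equations in \eqref{system} are equivalent to
\begin{equation}\label{fixed}
L_i\phi_i=(1-\Pi_i)IG_i-\Pi_i\sum_{j\ne i}\phi_j,\qquad Y_i=-\Pi_iIG_i .
\end{equation}
For $\phi,\psi$ in the ball of radius $\eta\le1/4$ of $\prod_iX_i$, with the maximum norm, we have
$$|G_i(0)|\lesssim U_i^p\tau_i,\qquad|G_i(\phi)-G_i(\psi)|\lesssim U_i^p(\eta+\tau_i)\|\phi-\psi\| .$$
Indeed, where $\tau_i\le1/8$ we have $\chi_i=1$ and $|u-\beta_iU_i|\le U_i/2$, and Taylor's formula applies. Elsewhere it suffices to use $\chi_iU_j\le U_i$.

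By Lemma \ref{bubbles}, $\|I(U_i^p\tau_i)\|_{X_i}=o(1)$, $\|\Pi_i\phi_j\|_{X_i}\lesssim\eps_{ij}\|\phi_j\|_{X_j}$, and $L_i^{-1}$ is bounded. For a small fixed $\eta$, \eqref{fixed} is therefore a fixed point problem for a contraction which moves $0$ by $o(1)$.

Equivariance follows from uniqueness. As the parameters vary, $U_i$ varies continuously in $X_i$ and $\chi_i$ varies continuously in measure. The kernel of $I$, read on $\Sp$, is uniformly integrable. So the contraction and its fixed point vary continuously.
\end{proof}

Define the force on the $i$th bubble, and the size of the forces, by
$$\cF_i=\int G_iU_i\,\omega_i\,dx=(\cF_i',\cF_i'')\in\R^n\times\R,\qquad\gamma=\max_i\|Y_i\|_r .$$
For $Z\in\cZ_i$ we have $p(Y_i,Z)_i=-\int G_iZ$. Hence $\gamma\simeq\max_i|\cF_i|$.

\begin{lemma}\label{compare}
Let $\|w-\sum_i\beta_i\widetilde U_i\|_{\Hs}\le\delta$ for a $\delta$-interacting family, with $\delta$ small. Then there is a family $\{U_i\}$ with $Q\lesssim\delta$ such that
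$$\gamma\lesssim\|w-IF(w)\|_r,\qquad\|w-\sigma\|_r\lesssim\|w-IF(w)\|_r+\|IE\|_r .$$
This includes $\nu=1$, where $E=0$.
\end{lemma}
\begin{proof}
We first show that, for small $Q$, all $Z_i\in\cZ_i$ and all $\rho\in L^r$ with $\Pi_i\rho=0$ for every $i$,
\begin{equation}\label{linear}
\|\rho\|_r+\sum_i\|Z_i\|_r\lesssim\Big\|\rho-\sum_iK_i\rho+\sum_iZ_i\Big\|_r .
\end{equation}
Otherwise there is a sequence with $Q\to0$ along which the left side is $1$ and the right side tends to $0$. Rescale so that $U_i=U[0,1]$. For $j\ne i$, the functions $K_j\rho$ and $Z_j$ are divergent rescalings of elements of a fixed compact subset of $L^r$, so they tend weakly to $0$. The weak limits of $\rho$ and $Z_i$ thus satisfy $(1-K_i)\rho_\infty+Z_\infty=0$ and $\Pi_i\rho_\infty=0$. Applying $\Pi_i$ gives $Z_\infty=0$, and then $\rho_\infty=0$. By compactness, $Z_i\to0$ and $K_i\rho\to0$ in norm. This holds for each $i$, so $\rho\to0$, a contradiction.

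Regard $(z_i,\mu_i)$ as a point of the hyperbolic upper half-space. Minimize $\|w-\sigma\|_{\Hs}$ over the families in which each $U_i$ is within hyperbolic distance $1$ of $\widetilde U_i$. These families have $Q\lesssim\delta$. At a minimum, $\|\sum_i\beta_i(U_i-\widetilde U_i)\|_{\Hs}\le2\delta$. The cross terms in the square of this norm are $O(\delta)$, so $\|U_i-\widetilde U_i\|_{\Hs}^2\lesssim\delta$. The minimum is therefore interior, which gives $\Pi_i(w-\sigma)=0$.

With $u$ from Lemma \ref{LS}, we have
\begin{align*}
(w-u)-I\big(F(w)-F(u)\big)+\textstyle\sum_iY_i&=w-IF(w),\\
(w-\sigma)-I\big(F(w)-F(\sigma)\big)&=w-IF(w)+IE .
\end{align*}
Write $F(w)-F(u)=V_1(w-u)$ and $F(w)-F(\sigma)=V_2(w-\sigma)$ by the mean value formula. Both $w$ and $u$ are close to $\sigma$ in $L^r$. By Lemma \ref{bubbles}(c), $V_1$ and $V_2$ are therefore close to $p\sum_iU_i^{p-1}$ in $L^{n/2s}$. The H\"older and HLS inequalities let us absorb the differences in \eqref{linear}, and both estimates follow.
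\end{proof}

\section{Proof of the main Theorems}
It remains to bound $Q$ by a power of $\gamma$. We work along a sequence of families with $Q\to0$ and omit the index of the sequence. We pass to subsequences so that all ratios under consideration converge in $[0,\infty]$. Implicit constants may depend on the sequence. Put
$$Q_i=\max_{j\ne i}\eps_{ij},\quad\varrho_i=\mu_iQ_i^{-1/\alpha},\quad D_i=\{j\ne i:\ell_{ij}=o(\varrho_i)\},\quad\Delta_i=\sum_{j\in D_i}\eps_{ij},$$
and let $O_i$ be the complement of $D_i\cup\{i\}$. The length $\varrho_i$ is a variant of the radius of influence of Druet \cite{Dr}. The numbers $\ell_{ij}$ satisfy the triangle inequality, and $\eps_{ij}\le Q_i$ means that
\begin{equation}\label{radius}
\sqrt{\mu_j/\mu_i}\le\ell_{ij}/\varrho_i .
\end{equation}

\begin{lemma}\label{tree}
Let $k\in D_i$. Then $\mu_k=o(\mu_i)$, every $j$ with $\ell_{kj}=O(\varrho_k)$ lies in $D_i$, and $\eps_{kj}=o(\eps_{ki})$ for $j\in O_i$.
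\end{lemma}
\begin{proof}
By \eqref{radius}, $\mu_k=o(\mu_i)$. With the indices exchanged, \eqref{radius} then gives $\varrho_k=o(\ell_{ik})$, and the second claim follows. If $j\in O_i$, then $\ell_{kj}\simeq\ell_{ij}$, so
$$\eps_{kj}/\eps_{ki}\simeq\eps_{ij}(\ell_{ik}/\mu_i)^\alpha\le(\ell_{ik}/\varrho_i)^\alpha\to0 .$$
This proves the last claim.
\end{proof}

\begin{lemma}\label{force}
There are constants $c_0,c_1>0$, depending only on $n$ and $s$, such that for every $i$
\begin{align}
\cF_i&=c_0\sum_{j\ne i}\beta_j\eps_{ij}\xi_{ij}+o(Q_i),\label{F1}\\
\cF_i'&=c_0\sum_{j\in D_i}\beta_j\eps_{ij}\xi_{ij}'+c_1\sum_{j\in O_i}\beta_j\eps_{ij}\frac{\mu_i(z_j-z_i)}{\ell_{ij}^2}+o(Q_i^\kappa+\Delta_i).\label{F2}
\end{align}
Here a prime denotes the first $n$ components.
\end{lemma}
\begin{proof}
Normalize $U_i=U=U[0,1]$, and drop the index $i$ from $K,L,\Pi,G$. Let $R=\varrho_i$, so that $Q_i=R^{-\alpha}$ and $Q_i^\kappa=Q_i/R$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and
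$$v=\sum_{j\ne i}u_j,\qquad G=pU^{p-1}v+M .$$
We treat the two formulas together, with the following notation.
\begin{itemize}
\item For \eqref{F1}: $g^*=g$, $\varpi=U$ and $A=Q_i$.
\item For \eqref{F2}: $g^*(y)=\frac12(g(y)-g(-y))$, $\varpi=U/\langle y\rangle$ and $A=Q_i^\kappa+\Delta_i$.
\end{itemize}
Note that $U\omega'$ is odd and $|U\omega'|\lesssim U/\langle y\rangle$.

\emph{Step 1: the term $pU^{p-1}v$.} By Lemma \ref{bubbles}(b) and $\phi_j=o(U_j)$,
$$p\int U^pu_j\,\omega=c_0\beta_j\eps_{ij}(\xi_{ij}+o(1)).$$
This gives the sum in \eqref{F1} and the first sum in \eqref{F2}.

Let $j\in O_i$, so that $\ell_{ij}\gtrsim R$. Fix $\vartheta>0$ so small that on $\{|y|\le2\vartheta R\}$ we have $\mu_j+|y-z_j|\simeq\ell_{ij}$, $U_j\simeq\eps_{ij}$ and $U_j<U$. Then $\chi_j=0$ on this ball, while $|\chi_jF(u)|\lesssim U_j^p$ everywhere. Differentiating the kernel and the explicit function $Y_j$ in \eqref{system}, we get
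\begin{equation}\label{smooth}
|\nabla^ku_j|+|\nabla^k\phi_j|\lesssim\eps_{ij}R^{-k}\qquad\text{on }\{|y|\le\vartheta R\},\quad k\le2 .
\end{equation}
On that ball $\phi_j=o(\eps_{ij})$, so interpolation gives $\nabla\phi_j(0)=o(\eps_{ij}/R)$. Also
$$\nabla U_j(0)=(\alpha c_{n,s}+o(1))\eps_{ij}z_j/\ell_{ij}^2,\qquad\int_{|y|>\vartheta R}U^pU_j\langle y\rangle^{-1}=o(\eps_{ij}/R),$$
the latter by the pointwise bound in Lemma \ref{bubbles}(b). Since $U^p\in L^1$, Taylor's formula and dominated convergence give
$$p\int U^pu_j\,\omega'=c_1\beta_j\eps_{ij}z_j/\ell_{ij}^2+o(\eps_{ij}/R).$$
This is the second sum in \eqref{F2}. The same bounds show, in both cases, that
\begin{equation}\label{source}
\int U^{p-1}\varpi\,(|u_j^*|+|\phi_j^*|)\lesssim A\qquad(j\ne i).
\end{equation}
It remains to prove that $\int\varpi|M^*|=o(A)$.

\emph{Step 2: a pointwise bound for $M$.} Let $\eta=1/|\log Q|$ and
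$$B_j=\{U_j>\eta U\},\qquad W=\eta^{-1}\sum_{j\ne i}\mathbf 1_{B_j}U^{p-1}U_j .$$
By Lemma \ref{bubbles}(b), $\omega(B_j)$ lies in a cap of radius $C(\eps_{ij}/\eta)^{1/\alpha}$ about $\xi_{ij}$, and
$$\int_{B_j}U^pU_j\lesssim\eps_{ij}(Q/\eta)^{2s/\alpha}.$$
If $j\in O_i$, then $U_j\lesssim R^{-\alpha}$ on $\{|y|\le2\vartheta R\}$, so $\langle y\rangle\gtrsim\eta^{1/\alpha}R$ on $B_j$. Hence $\int\varpi W=o(A)$ in both cases.

Outside $B=\bigcup_jB_j$ we have $M=U^p\Theta((\phi_i+v)/U)$, where $\Theta(t)=F(\beta_i+t)-\beta_i-pt$. The argument of $\Theta$ is uniformly $o(1)$ there, and $\Theta(0)=\Theta'(0)=0$. Moreover $|M|\lesssim U^p+W$ everywhere, and $U^p\le W$ on $B$. Distinguishing whether or not one of the points $\pm y$ lies in $B$, we obtain
$$|M^*(y)|\le o(1)\,U^{p-1}(|\phi_i^*|+|v^*|)(y)+C\big(W(y)+W(-y)\big).$$
With \eqref{source} this gives
\begin{equation}\label{M}
\int\varpi|M^*|\le o(1)\int U^{p-1}\varpi|\phi_i^*|+o(A).
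\end{equation}

\emph{Step 3: duality.} Let $\Psi=L^{-1}(\varpi\sgn\phi_i^*)$, so that $|\Psi|\lesssim U$. We claim that
\begin{equation}\label{Psi}
|K\Psi|+|\Pi\Psi|\lesssim\varpi .
\end{equation}
This is clear if $\varpi=U$. In the other case $\Psi$ is odd, so $\Pi\Psi$ is a bounded combination of the components of $U\omega'$. Suppose that $|\Psi|\lesssim U\langle y\rangle^{-a}$ with $0\le a\le1$. On $\{|y|<|x|/2\}$, oddness lets us subtract $|x|^{-\alpha}$ from the kernel $|x-y|^{-\alpha}$. Thus, for $|x|\ge1$,
$$|K\Psi(x)|\lesssim|x|^{-\alpha-1}\int_{|y|<|x|/2}\langle y\rangle^{1-n-2s-a}dy+|x|^{-\alpha-2s-a}\lesssim|x|^{-\alpha-\min\{1,a+s\}} .$$
Since $\Psi=\varpi\sgn\phi_i^*+K\Psi-\Pi\Psi$, we may replace $a$ by $\min\{1,a+s\}$. Starting from $a=0$, we reach \eqref{Psi} in finitely many steps.

The operators $L$, $\Pi$ and $I$ commute with $g\mapsto g^*$. So \eqref{fixed}, \eqref{source} and \eqref{Psi} give
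$$\int U^{p-1}\varpi|\phi_i^*|=(L\phi_i^*,\Psi)_i=\frac1p\int G^*(K\Psi-\Pi\Psi)-\sum_{j\ne i}(\phi_j^*,\Pi\Psi)_i\lesssim A+\int\varpi|M^*| .$$
All these integrals are finite. Inserting this in \eqref{M} gives $\int\varpi|M^*|=o(A)$.
\end{proof}

We next apply Lemma \ref{force} to a cluster. Let $k$ be an index and let $P\simeq Q_k$. Put $\varrho=\mu_kP^{-1/\alpha}$ and
$$\cC=\{k\}\cup\{l:\mu_l\simeq\mu_k,\ \ell_{kl}=O(\varrho)\}.$$
Assume that $Q_l\le P$ for all $l\in\cC$. Then $Q_l\simeq P$ and $\varrho_l\simeq\varrho$ for $l\in\cC$, and $\ell_{lj}\simeq\varrho$ for distinct $l,j\in\cC$. In particular the sets $D_l\cup\{l\}$, $l\in\cC$, are pairwise disjoint. The limits
$$x_l=\lim\frac{z_l-z_k}{\varrho},\qquad a_l=\beta_l\lim\Big(\frac{\mu_l}{\mu_k}\Big)^{\alpha/2}\qquad(l\in\cC)$$
are distinct points and nonzero charges, and $\eps_{lj}/P\to|a_la_j||x_l-x_j|^{-\alpha}$. Define $H_l$ by \eqref{H}, with $H_k=0$ if $\cC=\{k\}$.

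Call $j$ \emph{far} if $\ell_{kj}/\varrho\to\infty$. For such $j$ we have $\eps_{lj}=(|a_l|+o(1))\eps_{kj}$. Put $b=\lim P^{-1}\sum_{j\text{ far}}\beta_j\eps_{kj}$. If $j\in O_l\setminus\cC$ is not far, then $\ell_{lj}\simeq\varrho$. In that case \eqref{radius} and $j\notin\cC$ force $\mu_j=o(\mu_k)$, so $\eps_{lj}=o(P)$. Now Lemma \ref{force} and \eqref{xi} give, for $l\in\cC$,
\begin{align}
\cF_l''&=c_0|a_l|\big(H_l(x_l)+b\big)P+o(P)+O(\Delta_l),\label{C1}\\
\cF_l'&=\frac{c_1}\alpha|a_l|^{1+2/\alpha}\,\nabla H_l(x_l)\,P^\kappa+o(P^\kappa)+O(\Delta_l).\label{C2}
\end{align}

Let $N_m=2^{m+2}-2$, so that $N_{-1}=0$ and $N_m=2+2N_{m-1}$.

\begin{lemma}\label{count}
Let $\beta$ be non-resonant and $m\ge0$. If $D_i\ne\emptyset$ and $\gamma=o(\Delta_i^{\kappa^m})$, then $|D_i|\ge N_m$, and both signs occur in $D_i\cup\{i\}$.
\end{lemma}
\begin{proof}
Let $P=\max_{k\in D_i}Q_k$. Then $P\gtrsim\Delta_i$, so $\gamma=o(P^{\kappa^m})$. Among the $k\in D_i$ with $Q_k\simeq P$, choose one with the smallest $\mu_k$, and form its cluster $\cC$. By Lemma \ref{tree}, $\cC$ and the sets $D_l$, $l\in\cC$, are contained in $D_i$. If $j\in D_l$, then $\mu_j=o(\mu_k)$, so $Q_j=o(P)$ by the choice of $k$. Thus $\Delta_l=o(P)$, and \eqref{C1} gives
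\begin{equation}\label{scale}
H_l(x_l)+b=0\qquad(l\in\cC).
\end{equation}

A far index $j$ with $\eps_{kj}\simeq P$ has $\mu_j/\mu_k\to\infty$, and it lies in $D_i\cup\{i\}$ by Lemma \ref{tree}. There is at most one such index. Indeed, if $j,j'$ were two of them with $\ell_{kj'}\le\ell_{kj}$, then
$$\eps_{jj'}/P\gtrsim(\eps_{kj}/P)(\mu_{j'}/\mu_k)^{\alpha/2}\to\infty,$$
although one of $j,j'$ lies in $D_i$. If such a $j$ exists, then $b\ne0$ and $b$ has the sign $\beta_j$. Otherwise $b=0$.

If $\cC=\{k\}$, then $Q_k$ is attained at a far index, so $b\ne0$. This contradicts \eqref{scale}. Hence $|\cC|\ge2$, and \eqref{scale} forces both signs to occur in $D_i\cup\{i\}$. This proves the lemma for $m=0$.

Let $m\ge1$, and argue by induction. If all $\nabla H_l(x_l)$ vanished, we would have a balanced configuration. For $b=0$ this is immediate. For $b\ne0$ it follows from Lemma \ref{charges}(d), and the additional charge has the sign $\beta_j$ with $j\notin\cC$. Non-resonance excludes both. By Lemma \ref{charges}(a), at least two $l\in\cC$ therefore have $\nabla H_l(x_l)\ne0$. For each of them \eqref{C2} gives $\Delta_l\gtrsim P^\kappa$, so $\gamma=o(\Delta_l^{\kappa^{m-1}})$ and $|D_l|\ge N_{m-1}$. Thus $|D_i|\ge2+2N_{m-1}=N_m$.
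\end{proof}

\begin{lemma}\label{key}
In each case of Theorem \ref{main}, $Q^{\kappa^m}\le C\gamma$ for all families with $Q$ small enough.
\end{lemma}
\begin{proof}
By Lemma \ref{nonres}, $\beta$ is non-resonant in all three cases. Suppose that $Q\to0$ and $\gamma=o(Q^{\kappa^m})$ along a sequence, with $Q=\eps_{12}$.

We first choose coordinates. M\"obius transformations preserve $Q$ and $\gamma$, and act on the points $(z_j,\mu_j)$ as hyperbolic isometries. The hyperbolic distances satisfy $\eps_{ij}=(2\cosh d_{ij})^{-\alpha/2}$. Move the midpoint of the first two points to $(0,1)$. Since $d_{12}$ is the smallest distance, every point is at distance at least $d_{12}/2$ from $(0,1)$. After a rotation about $(0,1)$, no point converges to the boundary point $\infty$. Then all $z_j$ are bounded and $\mu_j\lesssim\mu_1\simeq\mu_2\simeq Q^{1/\alpha}$.

Form the cluster $\cC$ with $k=1$ and $P=Q$. It contains $1$ and $2$. Since $\varrho\simeq1$, there are no far indices, and $b=0$. Let
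$$\cC_0=\{l\in\cC:H_l(x_l)\ne0\},\qquad\cC_1=\{l\in\cC\setminus\cC_0:\nabla H_l(x_l)\ne0\}.$$
For $l\in\cC_0$, \eqref{C1} gives $\Delta_l\gtrsim Q$, so $|D_l|\ge N_m$ by Lemma \ref{count}. For $l\in\cC_1$ we have $|D_l|\ge N_{m-1}$. This is trivial if $m=0$; if $m\ge1$, it follows from Lemma \ref{count}, because \eqref{C2} gives $\Delta_l\gtrsim Q^\kappa$. By non-resonance and Lemma \ref{charges}(b),(c), one of the following holds:
\begin{itemize}
\item $|\cC_0|\ge2$, and so $\nu\ge2+2N_m$;
\item $|\cC_0|=1$ and $|\cC_1|\ge2$, and so $\nu\ge3+N_m+2N_{m-1}=1+2N_m$;
\item $\cC_0=\emptyset$ and $|\cC_1|\ge4$, and so $\nu\ge4+4N_{m-1}=2N_m$.
\end{itemize}
In every case $\nu+4\ge2^{m+3}$, that is, $m<m_\nu$. This is a contradiction in case (iii), and in case (ii) with $\nu\le5$.

Suppose that $m=1$ and $\min\{\nu_+,\nu_-\}=1$. There are at least two indices $l\in\cC_0\cup\cC_1$, and each has $\gamma=o(\Delta_l)$. By Lemma \ref{count}, two disjoint sets $D_l\cup\{l\}$ contain both signs, a contradiction.

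In case (i) one sign occurs at most once. For some $l\in\cC$ all terms of $H_l$ then have the same sign, so $\cC_0\ne\emptyset$. Hence $\nu\ge5$, and both signs occur by Lemma \ref{count}. This contradicts $\nu_+\nu_-\le3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the HLS inequality, Lemma \ref{compare} applies to $w=If$. With \eqref{dual} and Lemma \ref{key}, it gives $Q^{\kappa^m}\lesssim\gamma\lesssim\Gamma(f)$. With Lemma \ref{bubbles}(c), it also gives
\begin{equation}\label{final}
\Big\|f-\sum_i\beta_iU_i^p\Big\|_q\le\|f-F(w)\|_q+\|F(w)-F(\sigma)\|_q+\|E\|_q\lesssim\Gamma(f)+\zeta(Q).
\end{equation}
Since $t\lesssim\zeta(t^\theta)$ for bounded $t$, this proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that a sequence of sign-changing solutions had energies tending to $2\cE$. By \eqref{double} and Lemma \ref{struwe}, it would split into two signed bubbles. Theorem \ref{main}(i) would then give $0<Q\le C\Gamma=0$. So there is $\epsilon_0\in(0,1)$ such that all sign-changing solutions have energy greater than $(2+\epsilon_0)\cE$.

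The distances in the theorem are bounded. If one of the estimates failed, it would therefore fail along a sequence with $\Gamma\to0$. Lemma \ref{struwe} applies to this sequence and gives $\nu\le k$ bubbles. If $\nu\ge2$, then either all signs are positive or $\nu=2$, and Theorem \ref{main}(i) gives the estimate. If $\nu=1$, then $E=0$ and \eqref{final} gives the linear estimate. If $\nu=0$, then $\|f\|_q\to0$ and $\Gamma(f)\ge\|f\|_q^{1/p}-C\|f\|_q\ge\|f\|_q$. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{sob}]
We have $\Gamma_S(g)=\|g-IF(g)\|_{\Hs}\gtrsim\|g-IF(g)\|_r$. Lemma \ref{compare} with $w=g$ and Lemma \ref{key} give $Q\lesssim\Gamma_S(g)^\theta$. Since
$$g-\sigma=(g-IF(g))+I(F(g)-F(\sigma))+IE,$$
Lemma \ref{compare} also gives $\|g-\sigma\|_{\Hs}\lesssim\Gamma_S(g)+\|IE\|_{\Hs}$. Now use Lemma \ref{bubbles}(c).
\end{proof}

\section{Optimality of the exponents}
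We first construct the trees suggested by Lemma \ref{count}.

\begin{lemma}\label{construct}
Let $m\ge1$. For small $t$ there are signed families with $Q\simeq t$ and $\gamma\lesssim t^{\kappa^m}$, consisting of $2^{m+2}-4$ bubbles (type I) or $2^{m+2}-3$ bubbles (type II). For $m=1$ we have $(\nu_+,\nu_-)=(2,2)$ in type I and $(1,4)$ in type II.
\end{lemma}
\begin{proof}
All centres will lie on the axis $\R e_1$. By equivariance, $\cF_l'$ is then parallel to $e_1$, and we treat it as a number.

\emph{Pairs.} Let $y\in\R$, $a_\pm>0$, and let $P$ be small. To \emph{attach a pair} to the bubble $i$ means to add two bubbles of sign $-\beta_i$, its children, with
$$\mu_\pm=\mu_i(1+y^2)(a_\pm P)^{2/\alpha},\qquad z_\pm=z_i+\mu_i\Big(y\pm\frac{1+y^2}2P^{1/\alpha}\Big)e_1 .$$
As $P\to0$ we have $\eps_{i\pm}\sim a_\pm P$, $\eps_{+-}\sim a_+a_-P$ and $\xi_{i\pm}\to\omega(ye_1)$.

\emph{The tree.} The first generation has four bubbles.
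\begin{itemize}
\item Type I: the signs are $(+,+,-,-)$. The centres are $x_le_1$ with $(x_l)=(v,1/v,-v,-1/v)$ and $v>1$. The scales are $|x_l|(b_l^2t)^{1/\alpha}$, with $b_l>0$ and $\sum_lb_l=4$.
\item Type II: start with a positive root $U_0=U[0,1]$. Attach to it one pair with $y=-1$, $P=t$, and one pair with $y$ near $1$, $P=\lambda t$.
\end{itemize}
Put $t_g=t^{\kappa^{g-1}}$. To each bubble $l$ of generation $g<m$ attach one pair, with $P=\lambda_lt_{g+1}$ and with $y=y_l\in\{\pm1\}$ to be chosen. Every pair has its own parameters $a_\pm$. The $m$ generations contain $2^{m+2}-4$ bubbles. All parameters except $t$ stay in compact sets.

Let $l$ be of generation $g$. Its descendants have scales $o(\mu_l)$ and lie within $O(\mu_l)$ of $z_l$. Its interactions with its parent and its sibling are $\simeq t_g$. (In the first generation of type I there are three siblings and no parent.) Those with its children are $\simeq t_{g+1}$, and those with its later descendants are $o(t_{g+1})$. All its other interactions are $o(t_g)$. This is direct for $g=1$ and for the descendants of a sibling, and for the remaining bubbles it follows inductively from Lemma \ref{tree}. Thus $Q_l\simeq t_g$, the length $\varrho_l$ is comparable to the distance to a sibling, and $D_l$ is the set of descendants of $l$.

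For the members of a pair attached to $i$, Lemma \ref{force} now gives
\begin{equation}\label{pair}
\cF_\pm''/P\to c_0\beta_i\,a_\pm(1-a_\mp).
\end{equation}
This limit has a nondegenerate zero at $a_+=a_-=1$. For $l$ of generation $g<m$, whose children have parameters $a_\pm$, it gives
\begin{equation}\label{trans}
\cF_l'/t_{g+1}\to T_l-c_0\beta_ly_l\lambda_l(a_++a_-).
\end{equation}
Here $T_l$ is the contribution of the siblings of $l$, and it depends only on the parameters of generations up to $g$. For a member of a pair, $T_l$ is a single nonzero term.

\emph{The first generation in type I.} Here $(\beta_l\cF_l''/(c_0b_lt))_l\to\mathsf A(v)\mathbf b$, where $\mathbf b=(b_l)$ and
$$\mathsf A=\begin{pmatrix}0&w_1&-w_2&-w_3\\w_1&0&-w_3&-w_2\\-w_2&-w_3&0&w_1\\-w_3&-w_2&w_1&0\end{pmatrix},\qquad\begin{aligned}w_1&=(v-1/v)^{-\alpha},\\w_2&=2^{-\alpha},\\w_3&=(v+1/v)^{-\alpha}.\end{aligned}$$
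The vector $\mathbf 1=(1,1,1,1)$ has eigenvalue $w_1-w_2-w_3$. With $x=v-1/v$, the function $w_1-w_3=x^{-\alpha}-(x^2+4)^{-\alpha/2}$ has negative derivative and range $(0,\infty)$. So this eigenvalue has a simple zero $v_0$. At $v_0$ the other eigenvalues are $2w_1,-2w_2,-2w_3$. Hence $(v_0,\mathbf 1)$ is a nondegenerate zero on $\{\sum b_l=4\}$.

At this zero the charges $\beta_l|x_l|^{\alpha/2}$ at the four centres satisfy $H_l(x_le_1)=0$. By Lemmas \ref{nonres} and \ref{charges}(b), all four gradients $\nabla H_l(x_le_1)$ are nonzero. So $T_l\ne0$ here too.

\emph{The first generation in type II.} Write $a_\pm$ and $\tilde a_\pm$ for the parameters of the two pairs. By \eqref{F1},
$$\cF_0/t\to-c_0\big[(a_++a_-)\,\omega(-e_1)+\lambda(\tilde a_++\tilde a_-)\,\omega(ye_1)\big].$$
The two components of this limit and the four limits \eqref{pair} have a nondegenerate common zero where all six parameters equal $1$.

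\emph{Conclusion.} Choose $y_l=\sgn(\beta_lT_l)$, generation by generation, with $T_l$ evaluated at the zero already found. For each new pair, \eqref{pair} and \eqref{trans} are three equations in $(a_+,a_-,\lambda_l)$, with a nondegenerate zero at which $\lambda_l>0$. The whole limit system is block triangular, so it has a nondegenerate zero.

The normalized forces are continuous in the parameters. They converge locally uniformly, because Lemma \ref{force} holds along every sequence. By the Brouwer degree, they have a zero for each small $t$, and these zeros can be chosen to converge to the zero of the limit. At such a zero the only remaining forces are the $\cF_l'$ of generation $m$. By \eqref{F2} these are $O(t_m^\kappa)=O(t^{\kappa^m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} and of the last claim of Theorem \ref{sob}]
In case (a), take the two bubbles $U_0=U[0,1]$ and $U[-e_1,t^{2/\alpha}]$, with two of the given signs. They have $Q\simeq t$, and $\gamma\lesssim t$ by \eqref{F1}. In cases (b) and (c), take the family of type II or its negative whenever it fits. It fails to fit only in case (b) with $\max\{\nu_+,\nu_-\}\le3$ and in case (c) with $\nu=2^{m+2}-4$. There we take type I.

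The function $u$ of Lemma \ref{LS} satisfies $\Gamma_S(u)=\|\sum_iY_i\|_{\Hs}\lesssim t^{\kappa^m}$. To reach the required number and signs, add bubbles $\pm U[z,1]$ to $u$, and call the result $g_t$. For each $t$ we place them so far from the origin and from each other that the bound on $\Gamma_S$ persists, their interactions are $o(t)$, and they are $o(t)$ on bounded sets. Put $f_t=F(g_t)$. Then $\Gamma(f_t)\lesssim\Gamma_S(g_t)\lesssim t^{\kappa^m}$. From now on $\{U_i\}$ denotes the enlarged family.

Let $h_t=\sum_i\hat\beta_i\hat U_i^p$ be as in the theorem. After rescaling by the parameters of $U_i$, the functions $f_t$ converge weakly to $\beta_iU[0,1]^p$. So, along a subsequence, some $\hat U_j$ stays at bounded hyperbolic distance from $U_i$. There are $\nu$ bubbles in each family, so there is exactly one such $j$ for each $i$. After relabelling,
\begin{equation}\label{match}
\hat\beta_i=\beta_i,\qquad\hat U_i/U_i\to1\quad\text{uniformly}.
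\end{equation}
In particular the family $\{\hat U_i\}$ has $Q\simeq t$. The same holds if $\|g_t-Ih_t\|_{\Hs}\to0$. For $\hat E=F(Ih_t)-h_t$, \eqref{dual} and the Lipschitz property of $F$ give
\begin{equation}\label{Ehat}
\|\hat E\|_q\lesssim\|f_t-h_t\|_q+\Gamma(f_t),\qquad\|\hat E\|_{\dot H^{-s}}\lesssim\|g_t-Ih_t\|_{\Hs}+\Gamma_S(g_t).
\end{equation}

\emph{Two bubbles, or type II.} Consider the annulus $At^{1/\alpha}\le|x+e_1|\le1/2$, with $A$ large and fixed. There $\hat U_0\simeq1$, and the leading bubbles among the others have a common sign, so
$$\sum_{j\ne0}\hat U_j\simeq\Big|\sum_{j\ne0}\beta_j\hat U_j\Big|\simeq t|x+e_1|^{-\alpha}\le A^{-\alpha}.$$
By Taylor's formula, $\hat E$ has one sign on the annulus and $|\hat E|\gtrsim t|x+e_1|^{-\alpha}$. Integration gives $\|\hat E\|_q\gtrsim\zeta(t)$. Testing with bump functions of widths $\simeq1$ and $\simeq t^{1/\alpha}$ gives $\|\hat E\|_{\dot H^{-s}}\gtrsim\max\{t,t^{p/2}\}$.

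\emph{Type I.} Let $x_l\in\R^n$ and $a_l$ now denote the four limit centres and charges, and let $H=\sum_la_l|x-x_l|^{-\alpha}$. Locally uniformly away from the $x_l$,
$$t^{-p/2}\hat E\to c_{n,s}^p\Big(F(H)-\sum_lF(a_l)|x-x_l|^{-n-2s}\Big).$$
If this limit vanished identically, then $F(H)-F(a_1)|x-x_1|^{-n-2s}$ would extend smoothly across $x_1$. But $H_1(x_1)=0$ and $\nabla H_1(x_1)$ is a nonzero multiple of $e_1$. So at $x_1\pm\rho e_1$ this function is $\pm(c+o(1))\rho^{1-4s}$ with $c\ne0$, and it is not Lipschitz. Hence $\hat E$ has one sign and size $\simeq t^{p/2}$ on a fixed ball. Both of its norms are $\gtrsim t^{p/2}$.

If $m\ge1$, then $t^{\kappa^m}=o(t)$. In case (a) with $n\ge6s$, we have $t=o(\zeta(t))$. So the residuals in \eqref{Ehat} are negligible, and the lower bounds follow, except in two situations.

The first is case (a) with $n<6s$. Here we take $g_t=(1+At)\sigma$ instead, with $A$ large and fixed. By Lemma \ref{bubbles}(c), $\Gamma_S(g_t)\lesssim t$. By Lemma \ref{bubbles}(b),(c), the numbers $\|\sigma\|_r^r$, $\|Ih_t\|_r^r$ and $\|h_t\|_q^q$ are all $\nu\cE+O(t)$, with constants independent of $A$. Comparing norms gives $\|f_t-h_t\|_q\gtrsim t$ and $\|g_t-Ih_t\|_r\gtrsim t$.

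The second is type I with $\kappa^m\le p/2$. Here we replace $g_t$ by $(1+At^{p/2})g_t$, where $A\in\{0,A_0\}$ and $A_0$ is a large constant. Then $\Gamma_S(g_t)\lesssim t^{\kappa^m}$ still holds, and so does \eqref{match}. Fix $A_0$ later, and suppose that, for a given $t$, both choices of $A$ have approximants $h_t^0,h_t^1$ within distance $t^{p/2}$, in either of the two senses. Let $\sigma^e=Ih_t^e$. Then
$$\|\sigma^1-(1+\epsilon)\sigma^0\|_{\Hs}\le Ct^{p/2},\qquad\epsilon\simeq A_0t^{p/2}.$$
Let $d=o(1)$ be the largest hyperbolic distance between corresponding bubbles of $\sigma^0$ and $\sigma^1$. Then $\sigma^1-\sigma^0=\sum_iZ_i+O(d^2)$, where the $Z_i$ are tangent vectors at the bubbles of $\sigma^0$ and $\max_i\|Z_i\|_{\Hs}\simeq d$. These bubbles and their tangent spaces are asymptotically orthogonal. So the left side above is $\gtrsim d+\epsilon$, which is impossible for large $A_0$. Thus, for each small $t$, one of the two choices has distance at least $t^{p/2}$, and we take that one.
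\end{proof}

\section{Appendix}
We first collect the facts about bubbles used above. The notation is that of Section 2.

\begin{lemma}\label{bubbles}
The following hold, with $o(1)$ referring to $Q\to0$.
\begin{itemize}
\item[(a)] $K_i$ is compact on $L^r$ and on $X_i$, it is symmetric for $(\cdot,\cdot)_i$, and $\ker(1-K_i)=\cZ_i$. The operator $L_i$ is invertible on $X_i$, with a bound depending only on $n,s$.
\item[(b)] $U_j\lesssim\eps_{ij}|\omega_i-\xi_{ij}|^{-\alpha}U_i$ and $\int U_i^pU_j\lesssim\eps_{ij}$. For a constant $c_0>0$,
$$p\int U_i^pU_j\,\omega_i=c_0\eps_{ij}(\xi_{ij}+o(1)).$$
\item[(c)] $\|I(U_i^p\tau_i)\|_{X_i}=o(1)$ and $\big\||\sigma|^{p-1}-\sum_iU_i^{p-1}\big\|_{n/2s}=o(1)$. Moreover $\|E\|_q\lesssim\zeta(Q)$ and $\|IE\|_{\Hs}\lesssim\zeta_S(Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $\phi=U_i\cdot(v\circ\omega_i)$. The measure $U_i^rdx$ becomes a multiple of the surface measure on $\Sp$, and $K_i$ becomes a multiple of the operator with kernel $|\xi-\xi'|^{-\alpha}$. This kernel is integrable. The operator is therefore a norm limit, on every $L^t(\Sp)$, of operators with continuous kernels, and so it is compact. By the Funk--Hecke formula, its eigenvalue on spherical harmonics of degree $l$ is $p\prod_{k=0}^{l-1}\frac{k+n/2-s}{k+n/2+s}$. This equals $1$ exactly when $l=1$. The Fredholm alternative gives the last claim.

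(b) With $d=d_{ij}$ the hyperbolic distance, a direct computation gives
$$U_j/U_i=\big(e^{-d}+\tfrac12\sinh d\,|\omega_i-\xi_{ij}|^2\big)^{-\alpha/2}.$$
Since $\eps_{ij}\sim e^{-\alpha d/2}$ and $\alpha<n$, the two bounds follow. By (a),
$$p\int U_i^pU_j\,\omega_i=\int U_j^pU_i\,\omega_i=\int(U_j/U_i)^p\,\omega_i\,U_i^r\,dx .$$
Since $p\alpha>n$, the density $(U_j/U_i)^p$ concentrates at $\xi_{ij}$, and its mass is $(c_0+o(1))\eps_{ij}$.

(c) Read on $\Sp$, we have $\tau_i\lesssim\sum_{j\ne i}g_j$, where $g_j(\xi)=\min\{1,Q|\xi-\xi_{ij}|^{-\alpha}\}$. So $\tau_i$ is bounded and tends to $0$ in measure, which gives the first claim. Where $\chi_i=1$,
$$\Big||\sigma|^{p-1}-\sum_jU_j^{p-1}\Big|\lesssim U_i^{p-1}\tau_i^{\min\{1,p-1\}},\qquad|E|\lesssim U_i^p\tau_i .$$
This gives the second claim. It also gives the third, because $\|g_j\|_{L^q(\Sp)}\simeq\zeta(Q)$; note that $\alpha q<n$ exactly when $n<6s$. For $n\ne6s$ the fourth claim follows from the HLS inequality. For $n=6s$ we have $\alpha=4s$, and
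$$\iint\frac{g_j(\xi)g_j(\xi')}{|\xi-\xi'|^{4s}}\,d\xi\,d\xi'\lesssim Q\int g_j(\xi)|\xi-\xi_{ij}|^{-2s}d\xi\lesssim Q^2|\log Q| .$$
Since the kernel is positive, this proves the fourth claim.
\end{proof}

We turn to point charges. As in \cite{CGJL}, we use the Kelvin transform, which sends $H(x)$ to $|x|^{-\alpha}H(x/|x|^2)$. It turns a charge $a$ at $x\ne0$ into the charge $a|x|^{-\alpha}$ at $x/|x|^2$, and it exchanges a charge at $0$ with an additive constant. At a charge away from $0$, it preserves the property that the rest of the potential vanishes together with its gradient.

\begin{lemma}\label{charges}
Let $x_l$ be distinct points with nonzero charges $a_l$.
\begin{itemize}
\item[(a)] $\sum_la_l\nabla H_l(x_l)=0$.
\item[(b)] If all $H_l(x_l)$ vanish, then the number of nonzero $\nabla H_l(x_l)$ is $0$ or at least $4$.
\item[(c)] If exactly one $H_l(x_l)$ is nonzero, then $\nabla H_j(x_j)\ne0$ for at least two $j\ne l$.
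\item[(d)] Suppose that $H_l(x_l)=-b\ne0$ and $\nabla H_l(x_l)=0$ for all $l$. Then $\sum_la_l=0$ and $\sum_la_lx_l=0$. Moreover there is a balanced configuration whose signs are those of the $a_l$ together with that of $b$.
\end{itemize}
\end{lemma}
\begin{proof}
For any vector field $V$ and function $\varphi$, symmetrization over ordered pairs gives
\begin{multline}\label{poh}
\sum_la_l\Big[V(x_l)\cdot\nabla H_l(x_l)+\frac\alpha2\varphi(x_l)H_l(x_l)\Big]\\
=\frac\alpha2\sum_{l\ne j}\frac{a_la_j}{|x_l-x_j|^\alpha}\Big[\frac{\varphi(x_l)+\varphi(x_j)}2-\frac{(V(x_l)-V(x_j))\cdot(x_l-x_j)}{|x_l-x_j|^2}\Big].
\end{multline}
The M\"obius vector fields are $V=v+\lambda x+Bx+2(e\cdot x)x-|x|^2e$, with $B$ antisymmetric. For these fields and $\varphi=\frac1n\operatorname{div}V=\lambda+2e\cdot x$, every bracket on the right vanishes. Constant fields give (a).

Conjugate the fields $\lambda x+Bx$ by a M\"obius map which sends $0$ and $\infty$ to two given points. The resulting fields vanish at those two points. We can prescribe their value at a third point, which gives (b). We can also make $\varphi$ nonzero at the two zeros, which gives (c).

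In (d), \eqref{poh} says that $b\sum_la_l\varphi(x_l)=0$ for every affine $\varphi$. This is the first claim. Translate so that no $x_l$ is $0$, and take the Kelvin transform of $b+\sum_la_l|x-x_l|^{-\alpha}$. It has the charge $b$ at $0$, and the rest of the potential near $0$ is $\sum_la_l+\alpha x\cdot\sum_la_lx_l+O(|x|^2)=O(|x|^2)$. So the new configuration is balanced.
\end{proof}

For $\alpha=1$, the cases of five points and of collinear points are in \cite{CGJL}.

\begin{lemma}\label{nonres}
The vector $\beta$ is non-resonant if $\min\{\nu_+,\nu_-\}\le1$, if $\nu\le5$, or if $n=1$.
\end{lemma}
\begin{proof}
In a balanced configuration every $H_l$ has terms of both signs. So each sign occurs at least twice, which proves the first case.

Suppose that a balanced configuration has at most five points. We may assume that exactly two charges are negative. Invert about one of them and translate the other to $0$. Let $a_j$ and $x_j$ denote the two or three positive charges and their positions. By Lemma \ref{charges}(d), $\sum_ja_jx_j=0$ and the charge at $0$ is $-\sum_ja_j$. By the equation at $0$, the additive constant is $-\sum_ja_j|x_j|^{-\alpha}$. The equation at $x_l$ then reads
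$$\sum_{j\ne l}a_j|x_l-x_j|^{-\alpha}=\sum_ja_j\big(|x_l|^{-\alpha}+|x_j|^{-\alpha}\big).$$
So for each $l$ there is $j\ne l$ with $|x_l-x_j|<\min\{|x_l|,|x_j|\}$, and hence $x_l\cdot x_j>0$. With at most three points, some $x_l$ then has a positive product with every $x_j$. This contradicts $\sum_ja_jx_j=0$.

Let $n=1$, so that $0<\alpha<1$, and suppose that there is a balanced configuration. The potential $\sum_la_l|x-x_l|^{-\alpha}$ has a zero between two neighbouring charges of opposite signs. Inversion about this zero gives a balanced configuration with $\sum_la_l=0$. Take $V=x^3$ and $\varphi=3x^2$ in \eqref{poh}. The bracket on the right equals $\frac12(x_l-x_j)^2$, so
$$0=\sum_{l,j}a_la_j|x_l-x_j|^{2-\alpha}=-c\int_\R\Big|\sum_la_le^{ix_lt}\Big|^2|t|^{\alpha-3}\,dt$$
with $c>0$. This is impossible.
\end{proof}

\begin{lemma}\label{example}
For every $n\ge23$ there is $s\in(0,n/2)$ such that the signs $(\nu_+,\nu_-)=(7,2)$ are resonant and the conclusion \eqref{est}, with $m=m_9=1$, is false.
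\end{lemma}
\begin{proof}
The sum $S(\alpha)=\sum_{j=1}^6(2\sin\frac{\pi j}7)^{-\alpha}$ satisfies $S(0)=6$ and $S(14)>2(2\sin\frac\pi7)^{-14}>14$. Choose $\alpha\in(0,14)$ with $S(\alpha)=14$, and let $s=(n-\alpha)/2$. Then $n<6s-4$.

Place unit charges at the vertices of a regular heptagon of circumradius $1$, and the charge $-7$ at its centre. At all eight points $H_l(x_l)=7$. The gradient vanishes at the centre by symmetry. At a vertex it is radial, of size $7\alpha-\alpha S(\alpha)/2=0$. Lemma \ref{charges}(d) gives a balanced configuration $(x_l,a_l)$ with seven positive and two negative charges.

Let $\sigma=\sum_l\sgn(a_l)\,U[Rx_l,|a_l|^{2/\alpha}]$ with $R\to\infty$, so that $Q\simeq R^{-\alpha}$. Put $y=x-Rx_l$. On the ball $|y|\le\vartheta R$, with $\vartheta$ small, the signed sum of the other bubbles is $O(R^{-\alpha-2}\langle y\rangle^2)$. Hence $|E|\lesssim R^{-\alpha-2}\langle y\rangle^{2-4s}+R^{-n-2s}$ there. Outside these balls $|E|\lesssim\sum_jU_j^p$. Since $n<6s-4$,
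$$\Gamma(F(\sigma))=\|IE\|_r\lesssim R^{-\alpha-2}+R^{-(n+2s)/2}\lesssim R^{-\alpha-2}=o(Q^\kappa).$$
As in \eqref{match}, every family that approximates $F(\sigma)$ has $Q\simeq R^{-\alpha}$. So the two estimates in \eqref{est} cannot both hold.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} S. Aryan, \emph{Stability of Hardy Littlewood Sobolev inequality under bubbling}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{Ba} A. Bahri, \emph{Critical Points at Infinity in Some Variational Problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BX} A. Bahri and Y. Xu, \emph{Recent Progress in Conformal Geometry}, Imperial College Press, 2007.
\bibitem{CGJL} H. Chen, J. Ge, K. Jia and Z. Lu, \emph{On a conjecture of Bahri--Xu}, arXiv:2101.10023.
\bibitem{CKW} H. Chen, S. Kim and J. Wei, \emph{Sharp quantitative stability estimates for critical points of fractional Sobolev inequalities}, arXiv:2408.07775.
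\bibitem{CLT} L. Chen, G. Lu and H. Tang, \emph{Stability for critical points of the Hardy--Littlewood--Sobolev inequality and a dual stability framework}, arXiv:2605.19288.
\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006).
\bibitem{CFM} G. Ciraolo, A. Figalli and F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018).
\bibitem{NK} N. De Nitti and T. K\"onig, \emph{Stability with explicit constants of the critical points of the fractional Sobolev inequality and applications to fast diffusion}, J. Funct. Anal. 285 (2023).
\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. 174 (2025).
\bibitem{Dr} O. Druet, \emph{From one bubble to several bubbles: the low-dimensional case}, J. Differential Geom. 63 (2003).
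\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998).
\bibitem{JXZ} T. Jin, J. Xiong and N. Zhou, \emph{{\L}ojasiewicz--Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains}, arXiv:2608.30173.
\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004).
\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).
\bibitem{PP} G. Palatucci and A. Pisante, \emph{Improved Sobolev embeddings, profile decomposition, and concentration-compactness for fractional Sobolev spaces}, Calc. Var. Partial Differential Equations 50 (2014).
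\bibitem{Str} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
\bibitem{WYY} J. Wei, Z. Yan and Z. Yang, \emph{Sharp stability for mixed bubbles on hyperbolic space}, arXiv:2610.15920.
\bibitem{We} T. Weth, \emph{Energy bounds for entire nodal solutions of autonomous superlinear equations}, Calc. Var. Partial Differential Equations 27 (2006).
\end{thebibliography}
\end{document}
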